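\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}

\title[Hankel matrices of finite P-recursive sequences]{Hankel matrices of finite P-recursive sequences and the digits of irrational numbers}
\author{Claude}
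\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_0,\ldots,a_{N-1}$ be integers of absolute value at most $A$ that satisfy a linear recurrence of order $n$ whose coefficients are polynomials of degree at most $r$. We prove that the indices split into $O(r+1)$ intervals, on each of which the sequence satisfies a recurrence with constant coefficients of order
$$O\bigl((n+1)\log((n+2)A)\bigr).$$
The implied constants are absolute. This is a finite form of the classical theorem that a D-finite power series with slowly growing integer coefficients is rational. The proof rests on an estimate for the singular values of Hankel matrices.

We deduce that a recurrence of fixed degree satisfied by the first $N$ digits of a number with finite irrationality exponent, such as $\sqrt2$, $e$ or $\pi$, has order $\gg N/\log N$. The same bound holds for algebraic equations of fixed degree satisfied by the generating series of the digits. Both results are optimal up to the logarithm. For the Legendre symbols modulo $p$ we obtain $(n+1)(r+1)\gg p$, which is optimal up to a constant factor.
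\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

To a sequence $(a_k)_{k\geq 0}$ one attaches the \textit{Hankel matrices}
\[
H(y,L)=\bigl[a_{y+i+j}\bigr]_{0\le i,j<L}.
\]
Their ranks detect linear recurrences with constant coefficients, and this gives them two well-known roles in number theory.

The first role concerns digital expansions. Allouche, Peyri\`{e}re, Wen and Wen~\cite{APWW} showed that $\det H(0,L)$ never vanishes for the $\pm1$ Thue--Morse sequence. Bugeaud, Han, Wen and Yao~\cite{BHWY} used results of this kind to compute irrationality exponents of many automatic numbers. More recently, Sobolewski and Ulas~\cite{SU} found a recursion for the Hankel determinants of weighted binary sums of digits and studied their vanishing. All these sequences are self-similar. Much less is known about the digits of classical constants, which are expected to obey no simple rule at all. Adamczewski and Bugeaud~\cite{AB} proved that the digits of an irrational algebraic number contain no long early repetitions. The recent preprint~\cite{HR} applies the Subspace Theorem to the ranks of Hankel matrices of such digits, that is, to recurrences with constant coefficients.

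The second role concerns rationality. By a theorem of Fatou~\cite{F}, an algebraic power series with integer coefficients that converges in the unit disc is rational. P\'olya~\cite{P} and Carlson~\cite{C} showed, using Hankel determinants, that it suffices for the series to have an analytic continuation across some arc of the unit circle. In particular, a \textit{P-recursive} integer sequence (one satisfying a linear recurrence with polynomial coefficients) of subexponential growth eventually satisfies a recurrence with constant coefficients. Related rationality theorems are due to van der Poorten and Shparlinski~\cite{PS} and to Bell, Nguyen and Zannier~\cite{BNZ}. In his proof of the Schinzel--Zassenhaus conjecture, Dimitrov~\cite{D} quantified the admissible growth in terms of the number of singularities.

These rationality theorems need a recurrence that holds forever. They do not apply to one that holds only for the first $N$ terms and whose order grows with $N$, because the continuation of such a sequence need be neither integral nor small. Yet this is the situation one meets when guessing a recurrence from data, or when measuring the complexity of a finite string of digits.

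\subsection{The present work}

We say that $a_0,\ldots,a_{N-1}$ satisfies a \textit{recurrence of type $(n,r)$} if there are polynomials $p_0,\ldots,p_n\in\C[x]$ of degree at most $r$, not all zero, such that
\begin{equation} \label{eq:rec}
p_0(k)a_k+p_1(k)a_{k+1}+\cdots+p_n(k)a_{k+n}=0,\qquad 0\leq k<N-n.
\end{equation}
By counting unknowns, every sequence satisfies such a recurrence once
\begin{equation} \label{eq:trivial}
(n+1)(r+1)>N-n.
\end{equation}
This leads to the following problem.

\begin{prob} \label{prob:main}
Which sequences of small integers satisfy a recurrence of type $(n,r)$ with $(n+1)(r+1)$ much smaller than $N$? Can this happen for the digits of $\sqrt2$, $e$ or $\pi$?
\end{prob}

Our main result (Theorem \ref{thm:main}) shows that such sequences are pieced together from a few sequences that satisfy recurrences with constant coefficients. If the $a_k$ are integers with $|a_k|\leq A$, then \eqref{eq:rec} forces a partition of the indices into at most $300(r+1)$ intervals, on each of which there is a constant-coefficient recurrence of order at most
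\begin{equation} \label{eq:order}
200(n+1)\log_2((n+2)A).
\end{equation}
Neither bound depends on $N$ or on the coefficients of the $p_i$, and nothing is assumed about the singularities of the associated differential equation. The dependence on $r$ and on $A$ has the right order of magnitude (Remark \ref{rem:sharp}).

We then answer the second question of Problem \ref{prob:main} up to a logarithmic factor. Let $\xi$ be an irrational real number with finite irrationality exponent. This covers all irrational algebraic numbers, as well as $e$, $\pi$, $\log 2$ and $\zeta(3)$. If the first $N$ digits of $\xi$ in base $b$ satisfy a recurrence of type $(n,r)$, then Theorem \ref{thm:digits} gives
$$N\leq C^{r+1}(n+1)\log(n+2),\qquad C=C(\xi,b).$$
For algebraic $\xi$ and large $n$ this improves to $N\ll (r+1)\,n\log n$, to be compared with \eqref{eq:trivial}. Corollary \ref{cor:digits_alg} is the analogous statement for algebraic equations, which correspond to nonlinear recurrences of convolution type. We have not been able to remove the logarithm from these results. It does disappear for the Legendre symbols modulo $p$, where Theorem \ref{thm:Legendre} gives $(n+1)(r+1)\geq 10^{-6}p$ for all $n$ and $r$.

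As in the work of P\'olya and Carlson, we show that certain integer determinants vanish because they are small. What replaces analytic continuation is linear algebra. A recurrence of type $(n,r)$ produces a space of sequences that is invariant under multiplication by $k$, up to $n$ dimensions. The spectral theorem then shows that the singular values of $H(y,L)$ decay geometrically for most $y$ (Theorem \ref{thm:decay}). A related principle, that a displacement equation of low rank forces singular values to decay, is known in numerical analysis; see Beckermann and Townsend~\cite{BT}. The step from constant-coefficient recurrences to rational approximations (Lemma \ref{lem:approx}) is a short application of Siegel's lemma. It belongs to the case $r=0$ studied in~\cite{HR}, and we claim no novelty for it.

The paper is organized as follows. Section \ref{sec:Notation} fixes notation. In Section \ref{sec:singular} we estimate the singular values. Section \ref{sec:integer} contains the main theorem and its extension to algebraic equations. Sections \ref{sec:digits} and \ref{sec:Legendre} treat digits and Legendre symbols, and Section \ref{sec:Questions} lists some open questions.

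\section{Notation and conventions} \label{sec:Notation}

We write $\N=\{0,1,2,\ldots\}$. The letters $n,r$ denote elements of $\N$, and $A\geq 1$ is real. We also use the following conventions:
\begin{itemize}
\item $[u,v)$ is the set of integers $k$ with $u\leq k<v$;
\item for a sequence of length $N$, the matrix $H(y,L)$ is defined for $0\leq y\leq N-2L+1$, and such $y$ are called \textit{admissible};
\item $\|\cdot\|$ is the Euclidean norm of a vector and $\|\cdot\|_F$ is the Frobenius norm of a matrix;
\item $\sigma_1\geq\sigma_2\geq\cdots$ are the singular values of the matrix under discussion, extended by zeros.
\end{itemize}

A sequence is \textit{recurrent of order at most $R$} on an interval $I$ if it agrees on $I$ with a two-sided sequence $(g_k)_{k\in\Z}$ such that
$$q_0g_k+q_1g_{k+1}+\cdots+q_\rho g_{k+\rho}=0,\qquad k\in\Z,$$
for some $0\leq\rho\leq R$ and constants $q_i\in\C$ with $q_0q_\rho\neq 0$. For $R\in\N$ we will use two standard facts.
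\begin{enumerate}[label=(F\arabic*)]
\item Every matrix of the form $[g_{y+i+j}]_{i,j}$ has rank at most $R$.
\item If two such sequences agree at $2R$ consecutive integers, then they are equal. Indeed, their difference satisfies a recurrence of the same kind of order at most $2R$.
\end{enumerate}

\section{Singular values of the matrices $H(y,L)$} \label{sec:singular}

In this section the $a_k$ are arbitrary complex numbers. For a finite set $K\subset\Z$, we let $X$ denote the self-adjoint operator on $\C^K$ given by $(Xs)(k)=k\,s(k)$.

\subsection{Almost invariant subspaces}

We first translate a recurrence into a property of a subspace.

\begin{lem} \label{lem:invariant}
Assume that $a_0,\ldots,a_{N-1}$ satisfies a recurrence of type $(n,r)$. Let $1\leq L\leq N$ and $K=\{0,\ldots,N-L\}$. Define $v_{u,i}\in\C^K$ by $v_{u,i}(k)=k^ua_{k+i}$, and put
$$\V=\operatorname{span}\{v_{u,i}: 0\leq u\leq r,\ 0\leq i<L\}.$$
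Then $\dim\V\leq (r+1)L$ and $\dim(\V+X\V)\leq\dim\V+n$.
\end{lem}
\begin{proof}
The first inequality is clear. Since $Xv_{u,i}=v_{u+1,i}$, the linear map
$$\C^L\to(\V+X\V)/\V,\qquad c\mapsto\sum_{i=0}^{L-1}c_iv_{r+1,i}+\V,$$
is surjective. We may therefore assume that $L>n$, and it suffices to find $L-n$ independent vectors in its kernel.

Let $\rho\leq r$ be the largest degree of the polynomials in \eqref{eq:rec}, and let $\gamma_i$ be the coefficient of $x^\rho$ in $p_i$. For $0\leq j<L-n$ and $k\in K$ we have $k+j<N-n$, so
$$k^{r+1-\rho}\sum_{i=0}^np_i(k+j)a_{k+j+i}=0.$$
Expanding in powers of $k$ gives $\sum_{i=0}^n\gamma_iv_{r+1,i+j}\in\V$. Thus the kernel contains $L-n$ distinct shifts of the nonzero vector $(\gamma_0,\ldots,\gamma_n)$, and these are linearly independent.
\end{proof}

The next lemma is the key step. It says that most elements of an almost invariant subspace are very small on a typical interval.

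\begin{lem} \label{lem:small}
Let $K\subset\Z$ be finite and let $\V\subset\C^K$ be a subspace with $\dim(\V+X\V)\leq\dim\V+n$. Then there is a multiset $\Lambda$ of $\dim\V$ real numbers with the following property. For all $z\in\R$, $L>0$ and integers $m\geq2$, there is a subspace $\mathcal S\subset\V$ of codimension at most
$$mn+\#\{\lambda\in\Lambda:|\lambda-z|<L\}$$
such that every $s\in\mathcal S$ satisfies
\begin{equation} \label{eq:small}
\sum_{\substack{k\in K\\|k-z|<L/2}}|s(k)|^2\leq 4^{1-m}L^2\sum_{\substack{k\in K\\|k-z|\geq L/2}}\frac{|s(k)|^2}{(k-z)^2}.
\end{equation}
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\V$. The operator $M=\Pi X|_{\V}$ on $\V$ is self-adjoint, and we let $\Lambda$ be the multiset of its eigenvalues. The subspace
$$\V_0=\{s\in\V: Xs\in\V\}$$
is the kernel of a linear map $\V\to(\V+X\V)/\V$, so it has codimension at most $n$ in $\V$. On $\V_0$ we have $M=X$.

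Let $\mathcal E$ be the sum of the eigenspaces of $M$ for the eigenvalues $\lambda$ with $|\lambda-z|\geq L$. It is invariant under $M$, and
\begin{equation} \label{eq:expand}
\|(M-z)t\|\geq L\|t\|,\qquad t\in\mathcal E.
\end{equation}
Put
$$\mathcal E_0=\{t\in\mathcal E:(M-z)^jt\in\V_0\text{ for }0\leq j<m\},\qquad \mathcal S=(M-z)^m\mathcal E_0.$$
By \eqref{eq:expand} we have $\dim\mathcal S=\dim\mathcal E_0\geq\dim\mathcal E-mn$, which is the required bound on the codimension.

Let $t\in\mathcal E_0$. Since $M=X$ on $\V_0$, induction gives $(M-z)^jt=(X-z)^jt$ for $0\leq j\leq m$. Write $s=(X-z)^mt$ and $s'=(X-z)^{m-1}t$, and let $W=\{k\in K:|k-z|<L/2\}$. Then \eqref{eq:expand} gives $\|s'\|\geq L^{m-1}\|t\|$. On the other hand,
$$\|s'|_W\|\leq(L/2)^{m-1}\|t\|\leq\tfrac12L^{m-1}\|t\|.$$
Hence $\|s'|_{K\setminus W}\|\geq\frac12L^{m-1}\|t\|$, and
$$\|s|_W\|\leq(L/2)^m\|t\|\leq2^{1-m}L\,\|s'|_{K\setminus W}\|.$$
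As $s'(k)=s(k)/(k-z)$ for $k\notin W$, squaring gives \eqref{eq:small}.
\end{proof}

\subsection{Decay of singular values}

We now combine the two lemmas. In the following statement, $A^2L^2$ is the trivial bound for the sum of all $\sigma_i^2$.

\begin{thm} \label{thm:decay}
Let $a_0,\ldots,a_{N-1}$ be complex numbers of absolute value at most $A$ that satisfy a recurrence of type $(n,r)$, and let $1\leq L\leq N$. Then there is a multiset $\Lambda$ of at most $(r+1)L$ real numbers with the following property. Put
$$d(y)=\#\left\{\lambda\in\Lambda:\left|\lambda-y-\tfrac{L-1}{2}\right|<L\right\}.$$
For every admissible $y$ and every integer $m\geq 2$, the singular values of $H(y,L)$ satisfy
\begin{equation} \label{eq:decay}
\sum_{i>mn+d(y)}\sigma_i^2\leq4^{2-m}A^2L^2.
\end{equation}
\end{thm}
\begin{proof}
Take $K$ and $\V$ from Lemma \ref{lem:invariant}, and $\Lambda$ from Lemma \ref{lem:small}. Fix $y$ and $m$, write $H=H(y,L)$ and $e=mn+d(y)$, and let $\mathcal S$ be the subspace given by Lemma \ref{lem:small} for $z=y+\frac{L-1}{2}$.

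The integers $k$ with $|k-z|<L/2$ are $y,\ldots,y+L-1$, and they all lie in $K$. For the other integers, $|k-z|$ takes each of the values $\frac{L+1}{2},\frac{L+3}{2},\ldots$ twice. By convexity of $x^{-2}$ we get
\begin{equation} \label{eq:weights}
\sum_{|k-z|\geq L/2}\frac1{(k-z)^2}\leq2\int_{L/2}^\infty\frac{dx}{x^2}=\frac4L.
\end{equation}

For $c\in\C^L$ let $s_c=\sum_ic_iv_{0,i}\in\V$. The coordinates of $Hc$ are then $s_c(y),\ldots,s_c(y+L-1)$. The subspace $U=\{c\in\C^L:s_c\in\mathcal S\}$ has codimension at most $e$. Let $\mathcal B$ be an orthonormal basis of $U$. By Bessel's inequality,
$$\sum_{c\in\mathcal B}|s_c(k)|^2\leq\sum_{i=0}^{L-1}|a_{k+i}|^2\leq LA^2,\qquad k\in K.$$
Let $\Pi_U$ be the orthogonal projection onto $U$. Summing \eqref{eq:small} over $c\in\mathcal B$ and using \eqref{eq:weights}, we obtain
$$\|H\Pi_U\|_F^2=\sum_{c\in\mathcal B}\|Hc\|^2\leq4^{1-m}L^2\cdot\frac4L\cdot LA^2=4^{2-m}A^2L^2.$$
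The matrix $H-H\Pi_U$ has rank at most $e$. By the Eckart--Young theorem, $\sum_{i>e}\sigma_i^2$ is the minimum of $\|H-H'\|_F^2$ over all $H'$ of rank at most $e$, and \eqref{eq:decay} follows.
\end{proof}

Each $\lambda\in\Lambda$ contributes to $d(y)$ only when $y$ lies in an open interval of length $2L$. Therefore, for every positive divisor $h$ of $L$ we have
\begin{equation} \label{eq:d_sum}
\sum_{y\in h\Z}d(y)\leq\frac{2(r+1)L^2}{h}.
\end{equation}

\section{Recurrences for integer sequences} \label{sec:integer}

\subsection{Ranks}

For integer sequences, decay of the singular values turns into exact vanishing.

\begin{prop} \label{prop:rank}
In the setting of Theorem \ref{thm:decay}, assume that the $a_k$ are integers, $L\geq2$ and $2^m\geq4A^2L^2$. Then for every admissible $y$ we have
$$\rank H(y,L)\leq2mn+2d(y).$$
\end{prop}
\begin{proof}
Put $e=mn+d(y)$ and let $\rho$ be the rank. We have $\sigma_1\leq AL$, and \eqref{eq:decay} gives $\sigma_{e+1}\leq2^{2-m}AL\leq(AL)^{-1}$. If $\rho>2e$, then
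$$\sigma_1\cdots\sigma_\rho\leq(AL)^{e-(\rho-e)}<1.$$
But by the Cauchy--Binet formula, $(\sigma_1\cdots\sigma_\rho)^2$ is the sum of the squares of the $\rho\times\rho$ minors of $H(y,L)$. This is a positive integer, a contradiction.
\end{proof}

\subsection{The structure theorem}

We can now prove the main result.

\begin{thm} \label{thm:main}
Let $a_0,\ldots,a_{N-1}$ be integers of absolute value at most $A$ that satisfy a recurrence of type $(n,r)$. Then $[0,N)$ can be partitioned into at most $300(r+1)$ intervals, on each of which the sequence is recurrent of order at most
$$200(n+1)\log_2((n+2)A).$$
\end{thm}
\begin{proof}
Let $\tau=\log_2((n+2)A)\geq1$, and put
$$m=24\lceil\tau\rceil,\qquad R=4m(n+1),\qquad L=4R.$$
Then $R\leq192(n+1)\tau$. Since $m^2\leq2^{m/2}$ and $m\geq20+4\tau$, we also have
$$4A^2L^2=2^{10}m^2(n+1)^2A^2\leq2^{10+m/2+2\tau}\leq2^m.$$

Let $J=\lfloor N/R\rfloor$ and divide $[0,N)$ into the blocks
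$$B_i=[iR,(i+1)R)\cap[0,N),\qquad0\leq i\leq J.$$
On a single block the sequence agrees with a sequence of period $R$, so it is recurrent of order at most $R$. This settles the case $J\leq7$. From now on let $J\geq8$. Then $y=jR$ is admissible for $0\leq j\leq J-8$.

We call such an index $j$ \textit{good} if $\rank H(jR,L)\leq R$, and \textit{bad} otherwise. If $j$ is bad, then Proposition \ref{prop:rank} gives $d(jR)>R/2-mn>R/4$. By \eqref{eq:d_sum} with $h=R$, the sum of all $d(jR)$ is at most $32(r+1)R$. Hence there are at most $128(r+1)$ bad indices.

Let $j$ be good and $y=jR$. The first $R+1$ rows of $H(y,L)$ are linearly dependent, so there are $q_0,\ldots,q_R$, not all zero, with
$$\sum_{i=0}^Rq_ia_{k+i}=0,\qquad y\leq k<y+L.$$
Let $i_0$ and $i_1$ be the least and the greatest $i$ with $q_i\neq0$. On $[y+i_0,y+L+i_1)$ the sequence agrees with a two-sided solution $g^{(j)}$ of the recurrence with coefficients $q_{i_0},\ldots,q_{i_1}$. In particular, it agrees with $g^{(j)}$ on
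$$[y+R,y+L)=B_{j+1}\cup B_{j+2}\cup B_{j+3}.$$
If $j$ and $j+1$ are both good, then $g^{(j)}$ and $g^{(j+1)}$ agree on the $2R$ consecutive integers in $B_{j+2}\cup B_{j+3}$. By (F2) they are equal.

Now call $B_{j+1}$ a good block when $j$ is good. We have shown that the sequence is recurrent of order at most $R$ on every run of consecutive good blocks. The remaining blocks are $B_0$, the seven blocks $B_{J-6},\ldots,B_J$, and those coming from bad indices, so there are at most $128(r+1)+8$ of them. Each maximal run of good blocks is preceded by one of these. The maximal runs and the nonempty remaining blocks therefore form a partition into at most $256(r+1)+16\leq300(r+1)$ intervals.
\end{proof}

\begin{rem} \label{rem:sharp}
The number of intervals must grow linearly in $r$. Indeed, a $0$--$1$ sequence whose nonzero terms lie at $k_1,\ldots,k_r$ satisfies $a_k\prod_i(k-k_i)=0$, a recurrence of type $(0,r)$. If the $k_i$ are more than $R$ apart, then no interval on which the sequence is recurrent of order at most $R$ contains two of them.

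The order must grow linearly in $\log A$. The sequence $a_k=\binom{2k}{k}$ satisfies a recurrence of type $(1,1)$, and we may take $A=4^N$. It is the moment sequence of a positive density on $(0,4)$, so every $H(y,L)$ is positive definite. By (F1), an interval on which it is recurrent of order at most $R$ has length at most $2R$. Hence a bounded number of intervals requires $R\gg N\gg\log A$.
\end{rem}

By Theorem \ref{thm:main}, non-vanishing of Hankel determinants also rules out short recurrences with polynomial coefficients. Here is a simple illustration.

\begin{exam}
Let $a_k$ be the sum of the binary digits of $k$. By \cite[Section 4]{SU}, the matrix $H(0,L)$ is nonsingular for $L\geq2$. Given $R\in\N$, let $L$ be the power of $2$ with $R+1<L\leq2(R+1)$. Every interval of length $4L$ contains an interval $[y,y+2L)$ with $2L\mid y$. For such $y$, all entries of $H(y,L)-H(0,L)$ are equal, so $\rank H(y,L)\geq L-1>R$. Thus the sequence is not recurrent of order at most $R$ on any interval of length $8(R+1)$. Consequently, a recurrence of type $(n,r)$ for the first $N\geq3$ terms requires
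$$(n+1)(r+1)\log\bigl((n+2)\log N\bigr)\gg N.$$
\end{exam}

\subsection{Algebraic equations}

It is classical that algebraic series have P-recursive coefficients~\cite{Co}. The usual argument also works for truncated series. Combined with Theorem \ref{thm:main}, it gives a finite form of Fatou's theorem.

\begin{prop} \label{prop:algebraic}
Let $f=\sum_{k\geq0}a_kx^k\in\C[[x]]$, and let $P\in\C[x,Y]$ be nonzero, with $\deg_xP\leq n$ and $\deg_YP\leq D$, where $D\geq1$. Assume that $P(x,f)\equiv0\pmod{x^N}$ for some $N>n$. Then the first $\lceil(N-n)/D\rceil$ coefficients of $f$ satisfy a recurrence of type $(4D^3n,D)$.
\end{prop}
\begin{proof}
Since $N>n$, the polynomial $P$ involves $Y$. We factor it over the field of Puiseux series in $x$. Its leading coefficient vanishes at $0$ to order at most $n$, so some root $\varphi$ satisfies
\begin{equation} \label{eq:root}
\ord_x(f-\varphi)\geq(N-n)/D.
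\end{equation}
Let $F\in\C[x,Y]$ be an irreducible factor of $P$ with $F(x,\varphi)=0$. Then $F_Y(x,\varphi)\neq0$.

Put $\theta=x\frac{d}{dx}$. Implicit differentiation shows that $\theta^j\varphi$ is the value of $W_j/F_Y^{2j}$ at $(x,\varphi)$, where $W_0=Y$ and
$$W_{j+1}=xF_Y\bigl(F_Y\,\partial_xW_j-F_x\,\partial_YW_j\bigr)-2jxW_j\bigl(F_{xY}F_Y-F_{YY}F_x\bigr).$$
By induction, $\deg_xW_j\leq2jn$ and $\deg_YW_j\leq1+2j(D-1)$. So the polynomials $W_jF_Y^{2(D-j)}$, for $0\leq j\leq D$, have degree at most $2Dn$ in $x$ and at most $2D^2$ in $Y$.

Multiply each of them by the $2D^2$th power of the leading coefficient of $F$ in $Y$, and divide by $F$. The $D+1$ remainders are polynomials of degree less than $D$ in $Y$ and at most $4D^2n$ in $x$. By Cramer's rule they satisfy a nontrivial linear relation with coefficients $c_0,\ldots,c_D\in\C[x]$ of degree at most $n'=4D^3n$. Substituting $Y=\varphi$ gives $\sum_jc_j\theta^j\varphi=0$.

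The operator $\sum_jc_j\theta^j$ does not decrease $\ord_x$. By \eqref{eq:root}, the series $\sum_jc_j\theta^jf$ is therefore divisible by $x^{N'}$, where $N'=\lceil(N-n)/D\rceil$. Write $c_j=\sum_lc_{j,l}x^l$. For $0\leq k<N'-n'$, the coefficient of $x^{k+n'}$ gives
$$\sum_{i=0}^{n'}\Bigl(\sum_{j=0}^Dc_{j,n'-i}(k+i)^j\Bigr)a_{k+i}=0,$$
which is a recurrence of type $(n',D)$.
\end{proof}

\section{Digits of irrational numbers} \label{sec:digits}

In this section $b\geq2$ is an integer, $\xi$ is an irrational real number, and
$$\xi=\lfloor\xi\rfloor+\sum_{k\geq0}a_kb^{-k-1},\qquad a_k\in\{0,\ldots,b-1\}.$$

\subsection{Constant coefficients}

We use Siegel's lemma in the following form \cite[Lemma 2.9.1]{BG}. A system of $\rho$ homogeneous linear equations in $M>\rho$ unknowns, with integer coefficients of absolute value at most $b$, has a nonzero integer solution whose entries have absolute value at most $(Mb)^{\rho/(M-\rho)}$.

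\begin{lem} \label{lem:approx}
Let $R\in\N$ and assume that the digits of $\xi$ are recurrent of order at most $R$ on $[u,v)$. Then there is an integer $q$ such that
$$1\leq q\leq b^{4R+2},\qquad\dist(b^uq\xi,\Z)\leq b^{6R+2-(v-u)}.$$
\end{lem}
\begin{proof}
Put $\ell=v-u-2R$. If $\ell\leq4R+2$, then $q=1$ works, so assume that $\ell>4R+2$. Let $B=(2R+1)b\leq b^{2R+1}$, and let $\mathcal Q$ be the set of nonzero polynomials $Q=\sum_{i=0}^{2R}q_it^i\in\Z[t]$ with all $|q_i|\leq B$. For $Q\in\mathcal Q$ and $j\in\N$ define
$$w_j(Q)=\sum_{i=0}^{2R}q_ia_{u+i+j}.$$
These are integers with $|w_j(Q)|\leq B^2\leq b^{4R+2}$. By (F1), the system
\begin{equation} \label{eq:system}
w_j(Q)=0,\qquad0\leq j<\ell,
\end{equation}
in $2R+1$ unknowns has rank at most $R$. By Siegel's lemma it has a solution $Q\in\mathcal Q$, and we choose one of least degree.

We claim that $Q(b)\neq0$. Otherwise $Q=(t-b)Q'$ with $Q'=\sum_iq_i't^i\in\Z[t]$. From $bq_i'=q_{i-1}'-q_i$, where $q_{-1}'=0$, we get $|q_i'|\leq B$ by induction. Thus $Q'\in\mathcal Q$. Since $w_j(Q)=w_{j+1}(Q')-bw_j(Q')$, we have $w_j(Q')=b^jw_0(Q')$ for $0\leq j\leq\ell$. As $|w_\ell(Q')|\leq b^{4R+2}<b^\ell$, this forces $w_0(Q')=0$. So $Q'$ solves \eqref{eq:system}, contrary to the choice of $Q$.

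Take $q=|Q(b)|$, so that $1\leq q\leq Bb^{2R+1}\leq b^{4R+2}$. Modulo $1$ we have
$$b^uQ(b)\xi\equiv\sum_{j\geq\ell}w_j(Q)b^{-j-1},$$
and the right-hand side has absolute value at most $b^{4R+2-\ell}$.
\end{proof}

\subsection{Polynomial coefficients}

The irrationality exponent of $\xi$ is finite if and only if there is $\kappa\geq1$ such that
\begin{equation} \label{eq:kappa}
\dist(q\xi,\Z)\geq(2q)^{-\kappa}\qquad\text{for all integers }q\geq1.
\end{equation}
For algebraic $\xi$ we also use Ridout's theorem~\cite{R}. It implies that for every $\varepsilon>0$ there is $c>0$ such that
\begin{equation} \label{eq:Ridout}
\dist(b^uq\xi,\Z)\geq c\,q^{-1-\varepsilon}b^{-\varepsilon u}\qquad\text{for all integers }q\geq1,\ u\geq0.
\end{equation}

\begin{thm} \label{thm:digits}
Assume that the first $N$ digits of $\xi$ satisfy a recurrence of type $(n,r)$.
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ has finite irrationality exponent, then
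$$N\leq C^{r+1}(n+1)\log(n+2),$$
where $C$ depends only on $\xi$ and $b$.
\item If $\xi$ is algebraic and $n$ is large enough in terms of $\xi$, $b$ and $r$, then
$$N\leq C_0(r+1)\,n\log n,$$
where $C_0$ is an absolute constant.
\end{enumerate}
\end{thm}
\begin{proof}
Put $R=\lfloor200(n+1)\log_2((n+2)b)\rfloor$. By Theorem \ref{thm:main}, the interval $[0,N)$ splits into at most $300(r+1)$ intervals $[u,v)$ to which Lemma \ref{lem:approx} applies.

In case (a), the lemma and \eqref{eq:kappa} give
$$v-u\leq6R+2+\kappa(u+4R+3)\leq10\kappa(u+R+1).$$
Hence $v+R+1\leq11\kappa(u+R+1)$. Applying this to the intervals from left to right, we get
$$N\leq(11\kappa)^{300(r+1)}(R+1),$$
which proves (a).

In case (b), take $\varepsilon=1/(600(r+1))$. The lemma and \eqref{eq:Ridout} give
$$v-u\leq6R+2+(1+\varepsilon)(4R+2)+\varepsilon u-\log_bc\leq14R+\varepsilon N+c',$$
where $c'\geq0$ depends only on $\xi$, $b$ and $r$. Summing over the intervals yields
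$$N\leq300(r+1)(14R+c')+N/2.$$
For large $n$ we have $c'\leq R$ and $R\leq400\,n\log_2n$, and (b) follows.
\end{proof}

The constant in (a) is explicit in terms of $\kappa$ and $b$. In particular, it is effective for algebraic $\xi$, since Liouville's inequality gives \eqref{eq:kappa}.

\begin{cor} \label{cor:digits_alg}
Assume that $\xi$ has finite irrationality exponent, and let $f=\sum_{k\geq0}a_kx^k$. For every $D\geq1$ there is $C'=C'(\xi,b,D)$ such that every nonzero $P\in\C[x,Y]$ with $\deg_xP\leq n$ and $\deg_YP\leq D$ satisfies
$$\ord_xP(x,f)\leq C'(n+1)\log(n+2).$$
\end{cor}
\begin{proof}
Suppose that $x^N$ divides $P(x,f)$, where $N>n$. By Proposition \ref{prop:algebraic} and Theorem \ref{thm:digits}(a),
$$\frac{N-n}{D}\leq C^{D+1}(4D^3n+1)\log(4D^3n+2).\qedhere$$
\end{proof}

By counting unknowns, some such $P$ has $\ord_xP(x,f)\geq(n+1)(D+1)-1$. So, for fixed $D$, only the logarithm could be removed.

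\section{Legendre symbols} \label{sec:Legendre}

If the singular values of $H(y,L)$ are known to be spread out, then Theorem \ref{thm:decay} can be used with bounded $m$, and no logarithm is lost. By \eqref{eq:trivial}, the following result is optimal up to the constant for all $n$ and $r$.

\begin{thm} \label{thm:Legendre}
Let $p$ be an odd prime and let $\chi$ be the Legendre symbol modulo $p$. If $\chi(0),\ldots,\chi(p-1)$ satisfies a recurrence of type $(n,r)$, then
$$(n+1)(r+1)\geq10^{-6}p.$$
\end{thm}
\begin{proof}
Let $L=640(n+1)$. We may assume that $L<p/4$, since otherwise the claim is clear. There are then at least $p/2$ admissible $y$. For any $y$ modulo $p$ put
$$T(y)=\sum_{0\leq i,i'<L}\Bigl(\sum_{j=0}^{L-1}\chi(y+i+j)\chi(y+i'+j)\Bigr)^2.$$
For admissible $y$ we have $T(y)=\|H(y,L)^2\|_F^2=\sum_i\sigma_i^4$.

We first bound $T(y)$ on average. For $h\not\equiv0\pmod p$ and all $t\in\Z$, Weil's bound~\cite{W} states that
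$$\Bigl|\sum_{k\bmod p}\chi(k)\chi(k+h)\exp\bigl(2\pi\sqrt{-1}\,tk/p\bigr)\Bigr|\leq2\sqrt p.$$
By Parseval's identity, it follows that
$$\sum_{y\bmod p}\Bigl(\sum_{j=0}^{L-1}\chi(y+j)\chi(y+j+h)\Bigr)^2\leq4pL.$$
We use this for $i\neq i'$, and the trivial bound $pL^2$ for $i=i'$, to get $\sum_{y\bmod p}T(y)\leq5pL^3$. Hence at least $p/4$ admissible $y$ satisfy $T(y)\leq20L^3$.

Fix such a $y$. We apply Theorem \ref{thm:decay} with $A=1$ and $m=4$, and write $e=4n+d(y)$. At most one entry of $H(y,L)$ is zero, so
$$\sum_{i\leq e}\sigma_i^2\geq L^2-1-\frac{L^2}{16}\geq\frac{L^2}2.$$
The Cauchy--Schwarz inequality gives $L^4/4\leq e\,T(y)\leq20eL^3$. Thus $e\geq L/80=8(n+1)$, and so $d(y)\geq4(n+1)=L/160$.

Summing over these $y$ and using \eqref{eq:d_sum} with $h=1$, we obtain
$$\frac p4\cdot\frac L{160}\leq2(r+1)L^2.$$
Therefore $p\leq1280(r+1)L=819200(n+1)(r+1)$.
\end{proof}

\section{Further questions and problems} \label{sec:Questions}

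Remark \ref{rem:sharp} shows that the term $\log A$ in \eqref{eq:order} is needed. We do not know whether this is true of the term $\log n$.

\begin{ques}
Does Theorem \ref{thm:main} hold with order $O((n+1)\log(2A))$?
\end{ques}

An affirmative answer would remove the logarithm from all the results of Section \ref{sec:digits}. Those results are also weak when $r$ is large, because little is known about expansions made of many recurrent pieces.

\begin{ques}
Does every recurrence of type $(n,r)$ satisfied by the first $N$ binary digits of $\sqrt2$ have $(n+1)(r+1)\geq N^{1-o(1)}$, uniformly in $r$?
\end{ques}

Finally, one may go beyond linear differential equations. The series $\sum_kx^{k^2}$ satisfies an algebraic differential equation, so there is no direct analogue of Theorem \ref{thm:main} in that setting. An analogue of Corollary \ref{cor:digits_alg} may still hold.

\begin{prob}
Let $f$ be the generating series of the digits of an irrational algebraic number. For nonzero $P$, bound $\ord_xP(x,f,f',\ldots,f^{(j)})$ in terms of $j$ and the degrees of $P$.
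\end{prob}

\end{document}
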